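\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{center}
{\Large\bf The Excess of a Self-Dual Cone over the Lorentz Cone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip3mm

\begin{abstract}
Let $C\subseteq\R^n$ be a self-dual cone, let $L^n$ be the Lorentz cone, and let $v_k$ denote the conic intrinsic volumes. Amelunxen and B\"urgisser conjectured that $v_k(C)<2v_k(L^n)$ for the cones of second-order and semidefinite programming. We prove their conjecture. In fact,
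\[
 v_k(C)<\tfrac34\sqrt{2\pi}\;v_k(L^n)<1.88\,v_k(L^n),\qquad 0\le k\le n,
\]
for every product of Lorentz cones and real or complex semidefinite cones. For products of Lorentz cones the best constant is $\sqrt2$. For an arbitrary self-dual cone the inequality holds with the constant $2.56$, and with $\sqrt3+o(1)$ as $n\to\infty$. The proof identifies the ratios $v_k(C)/v_k(L^n)$ with normalized mixed volumes of $C\cap B^n$ and its reflection, where $B^n$ is the unit ball. The Alexandrov--Fenchel inequality then reduces the problem to a lower bound for a variance.
\end{abstract}

\section{Introduction}
The conic intrinsic volumes $v_0(C),\ldots,v_n(C)$ of a closed convex cone $C\subseteq\R^n$ govern the behaviour of random convex programs over $C$; see \cite{ABcondition,ABsymmetric,ALMT,McCoyTropp}. The cones most used in optimization are \emph{self-dual}, which means that the polar cone $C^\circ$ equals $-C$. Examples are the Lorentz cones
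\[
 L^n=\{x\in\R^n:x_1\ge(x_2^2+\dots+x_n^2)^{1/2}\},\qquad L^1=\R_+,
\]
and the cones of positive semidefinite real symmetric or complex Hermitian matrices, with the trace inner product. We call an orthogonal product of such cones a \emph{standard cone}.

Amelunxen and B\"urgisser \cite{ABcondition} introduced the \emph{excess over the Lorentz cone} of a self-dual cone,
\[
 \exc(C)=\max_{0\le k\le n}\frac{v_k(C)}{v_k(L^n)}.
\]
It enters their average-case analysis of the feasibility problem $Mx=0$, $x\in C\setminus\{0\}$, for a Gaussian $m\times n$ matrix $M$. They bound the expected logarithm of the Grassmann condition number by $\log m+\log\exc(C)+O(1)$, so that $C$ and $n$ appear only through the excess. They showed that the orthant has excess less than $\sqrt2$, and conjectured that
\begin{equation}\label{eq:conjecture}
 \exc(C)<2
\end{equation}
for products of Lorentz cones and for the semidefinite cones.

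Our starting point is the recent proof by Fu and Wang \cite{FuWang} that conic intrinsic volumes are log-concave. Their idea is to apply the Alexandrov--Fenchel inequality to the identity of Takemura and Kuriki \cite[Theorem~2.1]{TakemuraKuriki},
\begin{equation}\label{eq:TK}
 V(A[k],D[n-k])=\frac{\omega_k\omega_{n-k}}{\binom nk}v_k(C),
 \qquad A=C\cap B^n,\quad D=C^\circ\cap B^n.
\end{equation}
Here $V$ is the mixed volume, $B^n$ is the unit ball, and $\omega_j$ is the volume of $B^j$. For the Lorentz cone, the left side does not depend on $k\in\{1,\dots,n-1\}$. This will show that the excess of a self-dual cone is attained at the middle index.

Log-concavity and symmetry alone do not bound the middle term, as an example in Section~\ref{sec:main} shows. One also needs a lower bound for the variance $\sigma^2$ of the distribution $(v_k(C))$. This variance was studied by McCoy and Tropp \cite{McCoyTropp}. Goldstein, Nourdin and Peccati \cite{GNP} bounded it from below in terms of the mean projection of a Gaussian vector and proved a central limit theorem. Central limit theorems and Wiener chaos expansions for cones are developed further by Kabluchko \cite{Kabluchko}. We also use the chaos expansion, and claim no originality for that method.

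Two further steps are needed to obtain the constant in \eqref{eq:conjecture} in every dimension. The first is the sharp bound $\sigma^2\ge n/4$ for standard cones. The second improves the familiar estimate $1/(\sqrt2\sigma)$ for the peak of a symmetric log-concave density \cite{Hensley}; see \cite{BMM} for discrete versions. That estimate would only lead to the constant $\sqrt{2\pi}>2$. The full strength of the Alexandrov--Fenchel inequality gains a factor $3/4$.

\begin{theorem}[Bounded excess]\label{thm:main}
Let $n\ge2$, and let $C\subseteq\R^n$ be a self-dual cone.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $C$ is a product of Lorentz cones, then $\exc(C)\le\exc(\R^n_+)<\sqrt2$.
\item If $C$ is a standard cone, then $\exc(C)<\frac34\sqrt{2\pi}<1.88$.
\item In all cases, $\exc(C)<\frac56\sqrt{3\pi}<2.56$.
\item As $n\to\infty$, the largest excess of a standard cone in $\R^n$ tends to $\sqrt2$, and the supremum over all self-dual cones in $\R^n$ is at most $\sqrt3+o(1)$.
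\end{enumerate}
In particular, \eqref{eq:conjecture} holds for all standard cones, and for all self-dual cones of sufficiently large dimension.
\end{theorem}

\section{Preliminaries}
We write $\Pi_C$ for the nearest-point map of $C$ and $g$ for a standard Gaussian vector. By Moreau's theorem \cite{Moreau}, the vectors $\Pi_C(x)$ and $\Pi_{C^\circ}(x)$ are orthogonal and add up to $x$.

The following facts can be found in \cite{ALMT,McCoyTropp}. The numbers $v_k(C)$ are nonnegative with sum $1$, and $v_n(C)$ is the normalized spherical measure of $C\cap S^{n-1}$. Let $N_C$ be a random variable with $\Prob(N_C=k)=v_k(C)$. For an orthogonal product, $N_{C\times C'}$ is distributed as the sum of independent copies of $N_C$ and $N_{C'}$. In particular $v_k(\R^n_+)=2^{-n}\binom nk$. The Master Steiner formula \cite[Theorem~3.1]{McCoyTropp} says that
\begin{equation}\label{eq:master}
 \bigl(\|\Pi_C(g)\|^2,\|\Pi_{C^\circ}(g)\|^2\bigr)
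 \overset{d}{=}\bigl(\chi^2_{N_C},\tilde\chi^2_{n-N_C}\bigr),
\end{equation}
where, given $N_C$, the two entries on the right are independent chi-squared variables with the indicated degrees of freedom.

For $n\ge2$ put $\ell_k=v_k(L^n)$. By \cite[Appendix~D.1]{ALMT},
\begin{equation}\label{eq:lorentz}
 \ell_k=\frac{2^{-n/2}\,\Gamma(\frac n2)}{\Gamma(\frac{k+1}2)\Gamma(\frac{n-k+1}2)},
 \qquad 1\le k\le n-1.
\end{equation}
With $h=\lfloor n/2\rfloor$, the duplication formula gives
\[
 \ell_h=\frac{\Gamma(\frac h2)}{2\sqrt\pi\,\Gamma(\frac{h+1}2)}\quad(n\text{ even}),
 \qquad
 \ell_h=\frac{\Gamma(h+\frac12)}{\sqrt{2\pi}\,\Gamma(h+1)}\quad(n\text{ odd}).
\]
We shall use several times the inequality
\begin{equation}\label{eq:gamma}
 \Gamma(x+\tfrac12)<\sqrt x\,\Gamma(x),\qquad x>0,
\end{equation}
whose two sides are asymptotically equivalent as $x\to\infty$. It shows that
\begin{equation}\label{eq:central}
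 \ell_{\lfloor n/2\rfloor}>\frac1{\sqrt{\pi n}}
 \qquad\text{and}\qquad
 \ell_{\lfloor n/2\rfloor}\sim\frac1{\sqrt{\pi n}}.
\end{equation}

By the Alexandrov--Fenchel inequality \cite[Theorem~7.3.1]{Schneider}, the left side of \eqref{eq:TK} is log-concave in $k$. In terms of the $v_k$, this is \cite[Theorem~1.1]{FuWang}: for $1\le k\le n-1$,
\begin{equation}\label{eq:FW}
 v_k(C)^2\ge\rho_k\rho_{n-k}\,v_{k-1}(C)v_{k+1}(C),
 \qquad \rho_l=\frac{l+1}l\,\frac{\omega_{l-1}\omega_{l+1}}{\omega_l^2}>1.
\end{equation}
We need the following form of Gurland's inequality \cite{Gurland}:
\begin{equation}\label{eq:gurland}
 \rho_l>1+\frac1{2l}.
\end{equation}
To verify it, note that $\omega_{j+2}=2\pi\omega_j/(j+2)$ gives $\rho_l\rho_{l+1}=(l+1)/l$. Hence $q_l=\rho_l/(1+\frac1{2l})$ tends to $1$, and
\[
 \frac{q_{l+2}}{q_l}=\frac{(l+2)^2(2l+1)}{(l+1)^2(2l+5)}
 =1-\frac1{(l+1)^2(2l+5)}<1.
\]
Therefore $q_l>1$.

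\section{The excess as a mixed volume}\label{sec:mixed}
Let $C\subseteq\R^n$ be self-dual. A vector orthogonal to $C$ lies in $C^\circ=-C$ and hence is zero. Thus $A=C\cap B^n$ has interior points, and $D=-A$. The mixed volumes
\[
 W_k(C)=V(A[k],(-A)[n-k])
\]
are therefore positive and satisfy $W_k(C)=W_{n-k}(C)$. By \eqref{eq:TK} and \eqref{eq:FW}, the variable $X_C=N_C-n/2$ has a symmetric log-concave distribution on $\frac n2+\Z$. We set
\[
 \sigma(C)^2=\E X_C^2,\qquad p_*(C)=\max_kv_k(C)=v_{\lfloor n/2\rfloor}(C).
\]

\begin{proposition}[Mixed-volume form of the excess]\label{prop:excess}
For every self-dual cone $C\subseteq\R^n$ with $n\ge2$,
\[
 \exc(C)=\frac{W_{\lfloor n/2\rfloor}(C)}{W_1(L^n)}
 =\frac{p_*(C)}{\ell_{\lfloor n/2\rfloor}}<\sqrt{\pi n}\;p_*(C).
\]
\end{proposition}

\begin{proof}
Since $j!\,\omega_j=2^j\pi^{(j-1)/2}\Gamma(\frac{j+1}2)$, formulas \eqref{eq:TK} and \eqref{eq:lorentz} show that $W_1(L^n)=\dots=W_{n-1}(L^n)$. Consequently
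\[
 \frac{v_k(C)}{\ell_k}=\frac{W_k(C)}{W_1(L^n)},\qquad 1\le k\le n-1.
\]
This sequence is positive, symmetric and log-concave, so it is largest at $k=\lfloor n/2\rfloor$.

For the two remaining indices, let $K=C\cap S^{n-1}$, and let $\alpha\le\pi/2$ be the radius of a cap with the same measure as $K$. The complement of the open $\pi/2$-neighbourhood of $K$ is $C^\circ\cap S^{n-1}=-K$. By the spherical isoperimetric inequality, its measure is at most that of a cap of radius $\pi/2-\alpha$. Hence $\alpha\le\pi/4$, that is, $v_k(C)\le\ell_k$ for $k=0,n$. Both sequences have sum $1$, so $v_k(C)\ge\ell_k$ for some $1\le k\le n-1$. The two equalities follow, and the inequality is \eqref{eq:central}.
\end{proof}

\begin{proposition}[The peak is controlled by the variance]\label{prop:peak}
Let $C\subseteq\R^n$ be self-dual, $n\ge2$, and suppose that $\sigma(C)^2\ge\tau n$ with $0<\tau\le\frac14$. Then
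\[
 p_*(C)\le\frac{1-\tau}{\sqrt{2\tau n}}.
\]
\end{proposition}

\begin{proof}
We omit $C$ from the notation and put
\[
 p_x=\Prob(X=x),\qquad \nu=\E|X|,\qquad \mu=\E\max\{|X|,\tfrac12\}.
\]
Thus $\mu=\nu+p_*/2$ for even $n$, and $\mu=\nu\ge\frac12$ for odd $n$. We shall prove the three inequalities
\begin{equation}\label{eq:three}
 p_*\le\frac1{2\mu},\qquad
 p_*\le\frac{n-2\sigma^2}{2n\mu}+\frac\mu n,\qquad
 \sigma^2\le2\mu^2.
\end{equation}

Let $y$ run from $-\frac{n+1}2$ to $\frac{n+1}2$ in unit steps. Given numbers $\alpha_y\ge0$, put $s_y=\alpha_y+\alpha_{-y}$ and $d_y=\alpha_y-\alpha_{-y}$. Suppose that all $s_y$ are positive and that $\alpha_{-y}/\alpha_y\in[0,\infty]$ is nonincreasing in $y$. Then $|d_y|=\sgn(y)d_y$, and $|d_y|/s_y$ is a nondecreasing function of $|y|$. Chebyshev's sum inequality with weights $s_y$ gives
\begin{equation}\label{eq:chebyshev}
 \Bigl(\sum s_y\Bigr)\Bigl(\sum yd_y\Bigr)\ge
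 \Bigl(\sum|d_y|\Bigr)\Bigl(\sum|y|s_y\Bigr).
\end{equation}
By log-concavity we may take $\alpha_y=p_{y-1/2}$. The four sums are then $2$, $1$, $2p_*$ and $2\mu$. This proves the first inequality in \eqref{eq:three}.

For $|x|\le\frac n2-1$, inequalities \eqref{eq:FW} and \eqref{eq:gurland} yield
\[
 \frac{p_x^2}{p_{x-1}p_{x+1}}
 \ge\Bigl(1+\frac1{n+2x}\Bigr)\Bigl(1+\frac1{n-2x}\Bigr)
 =1+\frac{2n+1}{n^2-4x^2}
 \ge\frac{(n+1)^2-x^2}{n^2-x^2}.
\]
In other words, $(n+x+1)p_{x+1}/((n-x)p_x)$ is nonincreasing in $x$. We may therefore also take $\alpha_y=(n+\frac12-y)p_{y-1/2}$. For this choice and any function $\varphi$,
\[
 \sum\varphi(y)\alpha_{\pm y}=\E\bigl[(n\mp X)\varphi(X\pm\tfrac12)\bigr].
\]
Using $\varphi(y)=1$, $y$, $\sgn y$ and $|y|$, we find $\sum s_y=2n$, $\sum yd_y=n-2\sigma^2$, and
\[
 \Bigl(\sum|d_y|,\ \sum|y|s_y\Bigr)=
 \begin{cases}
 \bigl(2np_*-2\nu,\ 2n\mu-\nu\bigr),&n\text{ even},\\
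 \bigl((2n+1)p_*-2\nu,\ (2n-1)\nu\bigr),&n\text{ odd}.
 \end{cases}
\]
The product of these two sums minus $4n\mu(np_*-\mu)$ equals $np_*^2+2\nu^2$ for even $n$ and $\nu(2\nu-p_*)$ for odd $n$. Both quantities are nonnegative. Hence \eqref{eq:chebyshev} gives $n-2\sigma^2\ge2\mu(np_*-\mu)$, which is the second inequality.

For the third, let $Y=X$ if $n$ is odd. If $n$ is even, let $Y=X+\varepsilon/2$ with an independent uniform sign $\varepsilon$. Then $Y$ is symmetric and log-concave on $\frac12+\Z$, with $\E|Y|=\mu$ and $\E Y^2\ge\sigma^2$. The variable $Z=|Y|+\frac12$ is log-concave on the positive integers. Its tails $T_i=\Prob(Z>i)$ form a log-concave sequence with $T_0=1$, so $T_{i+j}\le T_iT_j$. Summing over $i,j\ge0$ gives $\E[Z(Z+1)]\le2(\E Z)^2$. This reads $\E Y^2\le2\mu^2-\frac14$, and \eqref{eq:three} is proved.

If $\mu\ge\sqrt n/2$, then $p_*\le1/\sqrt n$. This suffices because $(1-\tau)^2>2\tau$. Otherwise $\sqrt{\tau n/2}\le\mu<\sqrt n/2$, and
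\[
 p_*\le\frac{1-2\tau}{2\mu}+\frac\mu n.
\]
The right side decreases in $\mu$ on this interval, since $(1-2\tau)n/2\ge n/4$. Its value at the left endpoint is $(1-\tau)/\sqrt{2\tau n}$.
\end{proof}

\section{Lower bounds for the variance}\label{sec:variance}
Self-duality makes a natural function of the Moreau decomposition odd. This improves the variance inequality of Houdr\'e and Kagan \cite{HoudreKagan}, which uses first and second derivatives.

\begin{proposition}[Arbitrary self-dual cones]\label{prop:variance}
Let $C\subseteq\R^n$ be self-dual, and put $\eta(C)=\|\E[\Pi_C(g)-\Pi_{C^\circ}(g)]\|^2$. Then
\[
 \sigma(C)^2\ge\frac n6
 \qquad\text{and}\qquad
 \sigma(C)^2\ge\frac8{15}\eta(C)-\frac n{10}.
\]
In particular, $\eta(C)\ge\frac{21}{32}n$ implies $\sigma(C)^2\ge n/4$.
\end{proposition}

\begin{proof}
Consider
\[
 F(x)=\tfrac12\bigl(\|\Pi_C(x)\|^2-\|\Pi_{C^\circ}(x)\|^2\bigr).
\]
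Since $\Pi_C(-x)=-\Pi_{C^\circ}(x)$, the function $F$ is odd. Given $N_C$, the variable $\frac12(\chi^2_{N_C}-\tilde\chi^2_{n-N_C})$ has mean $X_C$ and variance $n/2$. Thus \eqref{eq:master} gives
\[
 \E F(g)^2=\sigma(C)^2+\frac n2.
\]
The gradient $\nabla F=\Pi_C-\Pi_{C^\circ}=2\Pi_C-\mathrm{id}$ is $1$-Lipschitz, because $\Pi_C$ is firmly nonexpansive. Moreover $\|\nabla F(x)\|=\|x\|$ by Moreau's theorem.

Let $e_j$ be the squared Gaussian $L^2$-norm of the component of degree $j$ in the Hermite expansion of $F$. Then $e_j=0$ for even $j$, $e_1=\eta(C)$, and
\[
 \sum je_j=\E\|\nabla F(g)\|^2=n,\qquad
 \sum j(j-1)e_j=\E\|\nabla^2F(g)\|_{\mathrm{HS}}^2\le n.
\]
So $\sum j^2e_j\le2n$. As only odd $j$ occur,
\begin{align*}
 0&\le\sum(j-1)(j-3)e_j\le3\,\E F(g)^2-2n,\\
 8e_1&\le\sum(j-3)(j-5)e_j\le15\,\E F(g)^2-6n.
\end{align*}
These are the two asserted inequalities.
\end{proof}

For products of Lorentz cones there is a stronger comparison with the orthant. Its proof uses Birnbaum's argument on peakedness \cite{Birnbaum}.

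\begin{proposition}[Products of Lorentz cones]\label{prop:lorentz}
If $C\subseteq\R^n$ is a product of Lorentz cones, then
\begin{equation}\label{eq:peaked}
 \Prob(|X_C|\le t)\le\Prob(|X_{\R^n_+}|\le t),\qquad t\ge0.
\end{equation}
Consequently $p_*(C)\le p_*(\R^n_+)$ and $\sigma(C)^2\ge n/4$.
\end{proposition}

\begin{proof}
First let $C=L^n$ with $n\ge2$. We have $\ell_n=\frac14$ for $n=2$ and $\ell_n=\frac12(1-2^{-1/2})>\frac18$ for $n=3$. For $n\ge4$, inserting a factor $\cos\theta$ into the integral below and using \eqref{eq:gamma} gives
\[
 \ell_n=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n-1}2)}
 \int_0^{\pi/4}\sin^{n-2}\theta\,d\theta
 >\frac{2^{-n/2}}{\sqrt{\pi n}}>2^{-n}.
\]
Thus $\ell_0=\ell_n\ge2^{-n}$ in all cases. For $1\le k\le n-1$, the ratio $\ell_k/\binom nk$ is proportional to $\Gamma(\frac k2+1)\Gamma(\frac{n-k}2+1)$, which increases with $|k-n/2|$. As $|k-n/2|$ grows, the difference $\ell_k-2^{-n}\binom nk$ is therefore first nonpositive and then nonnegative. These differences have sum zero, and \eqref{eq:peaked} follows for $L^n$.

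Next let $C'$ be any self-dual cone, and fix $d\ge2$ and $t\ge0$. The function $f(u)=\Prob(|u+X_{C'}|\le t)$ on $\frac d2+\Z$ is even, and it is nonincreasing in $|u|$. Indeed, unless $f$ vanishes identically, we may assume that $t$ lies in the coset of $\Z$ containing the values of $u+X_{C'}$. Then for $u\ge0$,
\[
 f(u)-f(u+1)=\Prob(X_{C'}=t-u)-\Prob(X_{C'}=-t-u-1)\ge0,
\]
because $X_{C'}$ is symmetric and log-concave. By the first part, $\E f(X_{L^d})\le\E f(X_{\R^d_+})$. Hence replacing a factor $L^d$ of $C$ by $\R^d_+$ does not decrease the left side of \eqref{eq:peaked}. Replacing all factors in turn proves \eqref{eq:peaked}.

Taking $t=\frac12$ compares the peaks. The variance bound follows by integration, since $\sigma(\R^n_+)^2=n/4$.
\end{proof}

\begin{proposition}[Semidefinite cones]\label{prop:psd}
Let $C$ be the cone of positive semidefinite $r\times r$ matrices, either real, with $n=r(r+1)/2$, or complex, with $n=r^2$. Then $\sigma(C)^2\ge n/4$.
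\end{proposition}

\begin{proof}
For $r=1$ the cone is $L^1$, and the real cone with $r=2$ is isometric to $L^3$. In the other cases we show that $\eta(C)\ge\frac{21}{32}n$.

Here $\Pi_C(g)-\Pi_{C^\circ}(g)$ is the matrix absolute value $|g|$. Its mean is a scalar matrix by invariance, so $\eta(C)=S^2/r$ with $S=\E\tr|g|$. With $\kappa=\sqrt{21\pi/64}$, we must prove
\begin{equation}\label{eq:goal}
 \sqrt{\pi/2}\,S\ge\kappa r^{3/2}\quad(\text{complex},\ r\ge2),\qquad
 \sqrt\pi\,S\ge\kappa r\sqrt{r+1}\quad(\text{real},\ r\ge3).
\end{equation}
Note that $\kappa<1.016$ and $\frac94\kappa^2<2.32$.

\smallskip
\noindent\emph{Hermite integrals.}
Let $\phi_j=(2^jj!\sqrt\pi)^{-1/2}e^{-x^2/2}H_j$ be the orthonormal Hermite functions. They satisfy
\[
 \phi_j''=(x^2-2j-1)\phi_j,\qquad
 \sqrt2\,\phi_j'=\sqrt j\,\phi_{j-1}-\sqrt{j+1}\,\phi_{j+1}.
\]
With $c_i=4^{-i}\binom{2i}i$, their nonzero initial values are
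\begin{equation}\label{eq:initial}
 \phi_{2i}(0)=(-1)^i\pi^{-1/4}\sqrt{c_i},\qquad
 \phi_{2i+1}'(0)=\sqrt{4i+2}\;\phi_{2i}(0).
\end{equation}
By the differential equation, the function
\[
 \phi_a'\phi_b'+(a+b+1-x^2)\phi_a\phi_b+(b-a)x(\phi_a'\phi_b-\phi_a\phi_b')
\]
has derivative $2((b-a)^2-1)x\phi_a\phi_b$. For $a$ and $b$ of equal parity it follows that
\begin{equation}\label{eq:Iab}
 I_{a,b}:=\int_\R|x|\phi_a\phi_b\,dx
 =\frac{(a+b+1)\phi_a(0)\phi_b(0)+\phi_a'(0)\phi_b'(0)}{1-(a-b)^2}.
\end{equation}
In particular, the numbers $u_j=\sqrt\pi\,I_{j,j}$ are $u_{2i}=(4i+1)c_i$ and $u_{2i+1}=(4i+2)c_i$. They form the increasing sequence $1,2,\frac52,3,\frac{27}8,\frac{15}4,\ldots$

The sequence $(4i+1)c_i^2$ equals $\frac54$ at $i=1$. It increases, because $(4i+5)(2i+1)^2=(4i+1)(2i+2)^2+1$. Together with $(4i+2)^2>(4i+1)(4i+3)$, this gives
\begin{equation}\label{eq:uj}
 u_j^2\ge\tfrac52\bigl(j+\tfrac12\bigr),\qquad j\ge2.
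\end{equation}

\smallskip
\noindent\emph{The complex case.}
The eigenvalues of $g/\sqrt2$ have one-point function $\sum_{j<r}\phi_j^2$; see \cite[Chapter~6]{Mehta}. Hence $\sqrt{\pi/2}\,S=\sum_{j<r}u_j$. For $r=2$ this is $3>\kappa2^{3/2}$. For $r\ge2$, \eqref{eq:uj} and the concavity of the square root give
\[
 u_r>\tfrac32\kappa\sqrt{r+\tfrac12}\ge\kappa\bigl((r+1)^{3/2}-r^{3/2}\bigr).
\]
The first inequality in \eqref{eq:goal} follows by induction.

\smallskip
\noindent\emph{The real case.}
The eigenvalues of $g$ have joint density proportional to $e^{-\sum\lambda_i^2/2}\prod_{i<j}|\lambda_i-\lambda_j|$. Put $a=r-1$. By \cite[Chapter~7]{Mehta}, their one-point function is
\[
 \sum_{j<r}\phi_j^2+\phi_a\psi,\qquad
 \psi(x)=\frac12\sqrt{\frac r2}\int_\R\sgn(x-t)\phi_r(t)\,dt+b_r,
\]
where $b_r=0$ for even $r$ and $b_r=1/\int\phi_a$ for odd $r$.

Let $\gamma_j=\int\psi\phi_j$. The one-point function has integral $r$, so $\gamma_a=0$. Integration by parts gives
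\[
 \sqrt{j+1}\,\gamma_{j+1}=\sqrt j\,\gamma_{j-1}+\sqrt r\,\delta_{jr}.
\]
Therefore $\gamma_{a-2}=\gamma_{a-4}=\dots=0$, and
\[
 \gamma_{a+2l}=\prod_{i=1}^l\Bigl(\frac{a+2i-1}{a+2i}\Bigr)^{1/2},\qquad l\ge1.
\]
The function $|x|\phi_a$ belongs to the form domain of $-d^2/dx^2+x^2$. Its Hermite series thus converges in $L^2((1+x^2)dx)$, hence in $L^1$. We may integrate it termwise against the bounded function $\psi$. By \eqref{eq:initial} and \eqref{eq:Iab},
\[
 \int_\R|x|\phi_a\psi\,dx=\sum_{l\ge1}\gamma_{a+2l}I_{a,a+2l}
 =I_{a,a}\sum_{l\ge1}\frac{(-1)^{l+1}\theta_l}{4l^2-1},
\]
where $\theta_l=1$ for odd $a$, and $\theta_l=\frac{2a+2l+1}{2a+1}\gamma_{a+2l}^2$ for even $a$. In the even case, with $\theta_0=1$,
\[
 1\le\frac{\theta_{l+1}}{\theta_l}=1+\frac{2l+1}{(2a+2l+1)(a+2l+2)}\le\frac{2l+3}{2l+2}.
\]
In both cases, then, the first term of the alternating series is at least $\frac13$, and the $(l+1)$st term is at most $\frac{2l-1}{2l+2}$ times the $l$th in absolute value. The sum is at least $\frac13(1-\frac14)=\frac14$. We conclude that
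\[
 \sqrt\pi\,S\ge U_r:=\sum_{j<r}u_j+\frac{u_{r-1}}4.
\]

The first four cases of \eqref{eq:goal} follow from the table
\[
 \begin{array}{c|cccc}
 r&3&4&5&6\\\hline
 U_r&6.125&9.25&12.71875&16.5625\\
 \text{upper bound for }\kappa r\sqrt{r+1}&6.10&9.09&12.45&16.13
 \end{array}
\]
For $r\ge6$ we have $\frac52(r+\frac12)\ge2.32(r+1)$. So \eqref{eq:uj} gives
\[
 U_{r+1}-U_r\ge u_r>\tfrac32\kappa\sqrt{r+1}
 \ge\kappa\bigl((r+1)\sqrt{r+2}-r\sqrt{r+1}\bigr),
\]
and induction completes the proof.
\end{proof}

\section{Bounded excess and its limits}\label{sec:main}
It remains to insert the bounds of Section~\ref{sec:variance} into those of Section~\ref{sec:mixed}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $h=\lceil n/2\rceil$, inequality \eqref{eq:gamma} gives
\[
 p_*(\R^n_+)=4^{-h}\binom{2h}h=\frac{\Gamma(h+\frac12)}{\sqrt\pi\,\Gamma(h+1)}
 <\frac1{\sqrt{\pi h}}\le\sqrt{\frac2{\pi n}}.
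\]
Part (i) now follows from Propositions~\ref{prop:excess} and~\ref{prop:lorentz}.

If $\sigma(C)^2\ge\tau n$ with $0<\tau\le\frac14$, then Propositions~\ref{prop:excess} and~\ref{prop:peak} give
\[
 \exc(C)<(1-\tau)\sqrt{\frac\pi{2\tau}}.
\]
Variance and dimension are both additive under orthogonal products. By Propositions~\ref{prop:lorentz} and~\ref{prop:psd}, we may therefore take $\tau=\frac14$ for a standard cone. By Proposition~\ref{prop:variance}, we may always take $\tau=\frac16$. This proves (ii) and (iii).

For (iv), consider any sequence of self-dual cones $C_n\subseteq\R^n$. The theorem of Goldstein, Nourdin and Peccati \cite[Theorem~1.1]{GNP} states that the standardized variables $N_{C_n}$ converge in law to a standard Gaussian, provided that $\E N_{C_n}\to\infty$ and $\liminf\operatorname{Var}N_{C_n}/\E N_{C_n}>0$. Here $\E N_{C_n}=n/2$, and the ratio is at least $\frac13$. For log-concave laws on $\Z$ with variance tending to infinity, the central limit theorem implies the uniform local limit theorem \cite{Bender}. Hence $\sigma(C_n)p_*(C_n)\to(2\pi)^{-1/2}$. By Proposition~\ref{prop:excess} and \eqref{eq:central},
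\[
 \exc(C_n)\sim\sqrt{\frac n{2\sigma(C_n)^2}}.
\]
The right side is at most $\sqrt3$ in general and at most $\sqrt2$ for standard cones. It equals $\sqrt2$ for the orthant.
\end{proof}

\medskip
\noindent\emph{Limits of the theorem.}
Self-duality cannot be weakened to the requirement that $C$ be congruent to $C^\circ$. Let $K_\alpha\subseteq\R^d$, $d\ge2$, be a circular cone of half-angle $\alpha$, and put $C_\alpha=K_\alpha\times K_\alpha^\circ\subseteq\R^n$ with $n=2d$. Exchanging the factors maps $C_\alpha$ onto its polar, so its intrinsic volumes are symmetric as well as log-concave. As $\alpha\to0$, the factors converge to a ray and a half-space. By continuity of the intrinsic volumes \cite[Proposition~8.2]{McCoyTropp} and the product rule, $v_d(C_\alpha)\to\frac12$. Hence
\[
 \lim_{\alpha\to0}\frac{v_d(C_\alpha)}{v_d(L^n)}\sim\frac{\sqrt{\pi n}}2\qquad(n\to\infty),
\]
which is unbounded.

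Part (iv) shows that the constant $\sqrt2$ in (i) is optimal. We do not claim that the constants in (ii) and (iii) are optimal. Nor do we decide whether the orthant has the largest excess among all self-dual cones in $\R^n$.

\begin{thebibliography}{99}
\bibitem{ABcondition}
D.~Amelunxen and P.~B\"urgisser,
Probabilistic analysis of the Grassmann condition number,
\emph{Found. Comput. Math.} \textbf{15} (2015), 3--51.

\bibitem{ABsymmetric}
D.~Amelunxen and P.~B\"urgisser,
Intrinsic volumes of symmetric cones and applications in convex programming,
\emph{Math. Program.} \textbf{149} (2015), 105--130.

\bibitem{ALMT}
D.~Amelunxen, M.~Lotz, M.~B. McCoy, and J.~A. Tropp,
Living on the edge: phase transitions in convex programs with random data,
\emph{Inf. Inference} \textbf{3} (2014), 224--294.

\bibitem{Bender}
E.~A. Bender,
Central and local limit theorems applied to asymptotic enumeration,
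\emph{J. Combin. Theory Ser. A} \textbf{15} (1973), 91--111.

\bibitem{Birnbaum}
Z.~W. Birnbaum,
On random variables with comparable peakedness,
\emph{Ann. Math. Statist.} \textbf{19} (1948), 76--81.

\bibitem{BMM}
S.~G. Bobkov, A.~Marsiglietti, and J.~Melbourne,
Concentration functions and entropy bounds for discrete log-concave distributions,
\emph{Combin. Probab. Comput.} \textbf{31} (2022), 54--72.

\bibitem{FuWang}
H.~Fu and S.~Wang,
Log-concavity of conic intrinsic volumes,
arXiv:2607.17278, 2026.

\bibitem{GNP}
L.~Goldstein, I.~Nourdin, and G.~Peccati,
Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula,
\emph{Ann. Appl. Probab.} \textbf{27} (2017), 1--47.

\bibitem{Gurland}
J.~Gurland,
On Wallis' formula,
\emph{Amer. Math. Monthly} \textbf{63} (1956), 643--645.

\bibitem{Hensley}
D.~Hensley,
Slicing convex bodies---bounds for slice area in terms of the body's covariance,
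\emph{Proc. Amer. Math. Soc.} \textbf{79} (1980), 619--625.

\bibitem{HoudreKagan}
C.~Houdr\'e and A.~Kagan,
Variance inequalities for functions of Gaussian variables,
\emph{J. Theoret. Probab.} \textbf{8} (1995), 23--30.

\bibitem{Kabluchko}
Z.~Kabluchko,
Central limit theorems for conic intrinsic volumes and Wiener chaos analysis of convex cones,
arXiv:2611.39126, 2026.

\bibitem{McCoyTropp}
M.~B. McCoy and J.~A. Tropp,
From Steiner formulas for cones to concentration of intrinsic volumes,
\emph{Discrete Comput. Geom.} \textbf{51} (2014), 926--963.

\bibitem{Mehta}
M.~L. Mehta,
\emph{Random Matrices}, 3rd ed., Elsevier/Academic Press, Amsterdam, 2004.

\bibitem{Moreau}
J.~J. Moreau,
D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement polaires,
\emph{C. R. Acad. Sci. Paris} \textbf{255} (1962), 238--240.

\bibitem{Schneider}
R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory},
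2nd expanded ed., Cambridge University Press, Cambridge, 2014.

\bibitem{TakemuraKuriki}
A.~Takemura and S.~Kuriki,
Weights of $\bar\chi^2$ distribution for smooth or piecewise smooth cone alternatives,
\emph{Ann. Statist.} \textbf{25} (1997), 2368--2387.
\end{thebibliography}
\end{document}
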